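\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\CC{\mathcal C}
\def\T{\mathcal T}
\def\eps{\varepsilon}

\title{On the critical mesh size of a quasicontinuum method\\ with interactions of arbitrary range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study fracture in the quasinonlocal quasicontinuum approximation of a chain of atoms in which each atom interacts with $K$ neighbours on either side, $2\le K\le\infty$. For $K=2$, Sch\"affner and Schl\"omerkemper showed that elements of at least two lattice spacings give the correct minimal energy to first order, and they asked what happens for $K>2$. We prove that for the Lennard-Jones potential the same condition is necessary and sufficient for every $K$, including $K=\infty$. For a general class of potentials we compute the first order $\Gamma$-limit, bound the error in the minimal energy, and estimate the critical mesh size from both sides. For slowly decaying interactions of infinite range the two estimates have the same order. In particular, a bounded mesh size suffices if and only if the bond stiffnesses have a finite fourth moment, which for a tail $-r^{-q}$ means $q>3$. The proofs rest on a one-sided Harnack inequality for the boundary layer at a free surface.
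\end{abstract}

\noindent\textbf{Key words.} Quasicontinuum method; long-range interactions; $\Gamma$-convergence; fracture.

\noindent\textbf{AMS subject classifications.} 49J45, 74R10, 74G65, 70C20.

\section{Introduction}

The quasicontinuum (QC) method \cite{TOP} resolves the individual atoms of a crystal only where defects are expected. Elsewhere it uses the Cauchy-Born energy on a mesh of representative atoms; see \cite{LO} for a survey. We consider the quasinonlocal (QNL) coupling of \cite{SMSJ}, in the form given to it for longer interaction ranges by Li and Luskin \cite{LiLu} and by Shapeev \cite{Sha}.

Sch\"affner and Schl\"omerkemper \cite{SS} compared a chain with nearest and next-to-nearest neighbour interactions with its QNL approximation by means of $\Gamma$-convergence. A stretched chain breaks, and on a mesh that is too fine the approximation breaks too cheaply. Their main result \cite[Theorem~5.7]{SS} states that the minimal energies agree to first order if all elements of the continuum region are at least two lattice spacings long. They ask how this condition changes for $K>2$ interacting neighbours. The atomistic model with finite $K$ was later analysed in \cite{SS18,Sch}. The thesis \cite{Sch} also treats a QC approximation of it, but gives sufficient conditions in the case of fracture only for $K=2$.

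We answer the question for $2\le K\le\infty$. An atomistic crack severs $j$ interactions of range $j$, whereas a broken element of size $m$ accounts for $m$ interactions of each range. One might therefore expect the required mesh size to grow with $K$. For the Lennard-Jones potential it does not. Our main result, Theorem~\ref{th:main}, contains the following statement.
\begin{quote}
\emph{Let $J(r)=k_1r^{-p}-k_2r^{-q}$ with $p>q\ge6$, and let $2\le K\le\infty$. The minimal energies of the stretched chain and of its QNL approximation agree to first order, for all boundary data, if and only if eventually every element of the continuum region has size at least two.}
\end{quote}
For general potentials, two lengths govern the critical mesh size $m_*$. One is the ratio $\beta/e_0$ of the fracture energy to the cohesive energy per atom. The other is a length $\xi$ whose square is proportional to $\sum_{j\ge2}j^4|J''(j\gamma)|$, where $\gamma$ is the equilibrium spacing. In Theorem~\ref{th:critical} we show that $m_*\lesssim\beta/e_0+\xi$. We also prove the reverse inequality if $K=\infty$ and $J$ does not decay exponentially. The constants are explicit and depend on a single stiffness ratio. Thus, for $K=\infty$ and a tail $-r^{-q}$ with $2<q\le3$, no bounded mesh size suffices. In addition, Theorem~\ref{th:rate} makes the error $o(\lambda_n)$ of \cite[Theorem~5.8]{SS} quantitative.

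The main difficulty is a crack in the atomistic region close to the interface. Its boundary layer reaches into the continuum region, where the mesh raises its energy and the Cauchy-Born rule lowers it. We need the first effect to dominate at every distance from the interface. For $K=2$ this is reduced in \cite{SS} to an inequality in one variable, because the atomistic region sees only one element. In general it sees many elements. We show instead that the increments of the atomistic boundary layer are nonincreasing up to a constant factor. Its variation across the nodes of the mesh, which controls the energy gained, is then bounded by its variation inside the elements, which controls the energy lost.

The article is organized as follows. Section~2 introduces the models and the assumptions. Section~3 contains the estimates for boundary layers and cracks. The first order $\Gamma$-limit is derived in Section~4. In Section~5 we compare the minimum problems, prove the necessity of the mesh conditions, and verify the assumptions for Lennard-Jones potentials.

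Several of our tools come from earlier work. Boundary layer energies, and the idea of cutting a chain where its strain is nearly $\gamma$, are taken from \cite{BC,SSZ,SS}. The confinement of the strains to an interval of convexity goes back to Gardner and Radin \cite{GR}. Jansen, K\"onig, Schmidt and Theil \cite{JKST} used it, under assumptions similar to ours, to prove existence and uniqueness of the surface layer for all $K\le\infty$. The effect of the Cauchy-Born rule on strain gradients is familiar from the stability analysis of unbroken chains \cite{LiLu}. For the decay of boundary layers see \cite{Hud}, and for spurious fracture in another coupling see \cite{BLBL}.

We assume that all interactions come from one potential that is singular at the origin and has a concave tail. Hence for $K=2$ we do not recover all potentials admitted in \cite{SS}; in particular, Morse potentials are not covered. As in \cite{SS}, the results concern global minimizers.

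\section{Setting of the Problem}

Let $\N=\{1,2,\dots\}$, $K\in\{2,3,\dots\}\cup\{\infty\}$ and $\lambda_n=1/n$. A deformation is a continuous function $u$ on $[0,1]$ that is affine between the points $i\lambda_n$, and we write $u^i=u(i\lambda_n)$. The \emph{bond} $s$ joins the atoms $s-1$ and $s$ and has the strain $z_s=(u^s-u^{s-1})/\lambda_n$. Intervals of bonds are understood as subsets of $\Z$. A \emph{link} is a finite interval $I$ of bonds whose \emph{range} $j=|I|$ satisfies $1\le j\le K$. Each bond lies in $j$ links of range $j$. With $z(I)=\sum_{s\in I}z_s$, the atomistic energy is
\[
H_n^\ell(u)=\lambda_n\sum_{I\subset[1,n]}J(z(I))
\]
if $u$ satisfies
\begin{equation}\label{bc}
u^0=0,\qquad u^n=\ell,\qquad z_s=\theta^0_s,\quad z_{n+1-s}=\theta^1_s\quad(1\le s\le P),
\end{equation}
and $+\infty$ otherwise. Here $\ell>0$, $P\in\N$ and $\theta^0,\theta^1\in(0,\infty)^P$ do not depend on $n$.

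For a set $\CC$ of links and a link $I$ of range $j$, put
\[
\phi_I^\CC(z)=\frac1j\sum_{s\in I}J(jz_s)\quad\text{if }I\in\CC,\qquad
\phi_I^\CC(z)=J(z(I))\quad\text{otherwise}.
\]
Choose integers $0<k_n^1<k_n^2<n$ with $k_n^2-k_n^1\ge2$. The \emph{continuum region} is $U_n=[k_n^1+1,k_n^2]$, and $\CC_n$ is the set of links contained in $U_n$. A \emph{mesh} $\T_n$ is a partition of $U_n$ into intervals $T$, called elements. The \emph{size} of $T$ is $|T|$, and $m_n$ is the smallest size in $\T_n$. The representative atoms are the endpoints of the elements and all atoms of the atomistic region. The QNL energy is
\[
\hat H_n^{\ell}(u)=\lambda_n\sum_{I\subset[1,n]}\phi_I^{\CC_n}(z)
\]
if \eqref{bc} holds and $z$ is constant on every element, and $+\infty$ otherwise. For $K=2$ and $P=1$ these are the models of \cite{SS}. For sequences of meshes we always assume
\[
k_n:=\min\{k_n^1,n-k_n^2\}\to\infty .
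\]

Let $J_{CB}(t)=\sum_{j=1}^KJ(jt)$. The following assumptions are in force throughout.
\begin{itemize}
\item[{[H1]}] (shape and decay) $J\in C^2(0,\infty)$, $J=+\infty$ on $(-\infty,0]$ and $J(r)\to0$ as $r\to\infty$. There is $\delta>0$ with $J'<0$ on $(0,\delta)$ and $J'>0$ on $(\delta,\infty)$. If $K=\infty$, then $\int_\delta^\infty r|J(r)|\,dr<\infty$.
\item[{[H2]}] (concave tail) There is $\gamma\in(\delta/2,\delta)$ with $J_{CB}'(\gamma)=0$. The function $J''$ is negative and nondecreasing on $[2\gamma,\infty)$, and
\[
\rho:=\sup\Big\{\frac{J''(r)}{J''(r+j(\delta-\gamma))}:\ 2\le j\le K,\ r\ge j\gamma\Big\}<\infty .
\]
\item[{[H3]}] (stability) With $a=\min_{[\gamma,\delta]}J''$ and $\kappa_j=|J''(j\gamma)|$, we have $\mu:=a-\sum_{j=2}^Kj^2\kappa_j>0$.
\item[{[H4]}] (repulsion) The function $g(t)=J'(t)+\sum_{j=2}^Kj\sup_{r\ge jt}J'(r)$ is negative on $(0,\gamma)$, and $\int_0^\gamma g=-\infty$.
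\end{itemize}
They are verified for Lennard-Jones potentials in Proposition~\ref{prop:lj}.

By monotonicity, $rJ'(r)\le2|J(r/2)|$ and $r|J''(r)|\le2J'(r/2)$ for $r\ge4\gamma$. Hence
\begin{equation}\label{summable}
\sum_{j=1}^Kj^{i+1}\sup_{r\ge cj}|J^{(i)}(r)|<\infty\qquad(c>0,\ i=0,1,2),
\end{equation}
which justifies the termwise operations below. The assumptions imply that $\gamma$ is the unique minimizer of $J_{CB}$ and that $e_0:=-J_{CB}(\gamma)>0$. We consider the fracture regime $\ell>\gamma$.

\begin{definition}
A sequence of meshes is \emph{exact} if $\min\hat H_n^\ell-\min H_n^\ell=o(\lambda_n)$ for all $\ell>\gamma$ and all $P,\theta^0,\theta^1$. The \emph{critical mesh size} $m_*$ is the least $m\in\N$ such that every sequence with $\liminf m_n\ge m$ is exact. If there is no such $m$, then $m_*=\infty$.
\end{definition}

With $A=\max_{[\gamma,\delta]}J''$, we will use the constants
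\begin{gather*}
\Lambda=\frac{\rho A}{\mu},\qquad
\xi=\Big(\frac1A\sum_{j=2}^Kj^4\kappa_j\Big)^{1/2},\qquad
\nu_m=\sum_{j=2}^K\kappa_j\sum_{r=1}^{j-1}(j-r)\,r\Big\lceil\frac rm\Big\rceil,\\
\beta_0=-\sum_{j=1}^KjJ(j\gamma),\qquad F=\sum_{j=2}^K\frac{j(j-1)}2J'(j\gamma).
\end{gather*}
Note that $\Lambda\ge\rho\ge1$. Only $\xi$ and $\nu_m$ may be infinite.

\section{Boundary Layers and Crack Energies}

A \emph{configuration} is a map $z:\Z\to(0,\infty]$ whose \emph{support} $\{s:z_s\ne\gamma\}$ is finite. We set $J(\infty)=J'(\infty)=0$. If $z$ is supported in $\Omega\in\{\Z,\N,[1,n]\}$, let
\[
E_\Omega^\CC(z)=\sum_{I\subset\Omega}\big(\phi_I^\CC(z)-J(|I|\gamma)\big),\qquad E_\Omega=E_\Omega^\emptyset .
\]
We write $\partial_s$ for the derivative with respect to $z_s$.

\subsection{Stability and locality}

Let $\omega_0(t)=\int_t^\gamma|g|$ for $t<\gamma$, $\omega_0=0$ on $[\gamma,\delta]$, and $\omega_0(t)=J(t)-J(\delta)$ for $t>\delta$. Let $\omega(t)=\omega_0(t)+\frac\mu2(\bar t-\gamma)^2$, where $\bar t$ is the point of $[\gamma,\delta]$ nearest to $t$.

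\begin{lemma}\label{lem:stab}
The following holds for every set $\CC$ of links.
\begin{itemize}
\item[(i)] Raising all entries below $\gamma$ to $\gamma$, or lowering one entry above $\delta$ to $\delta$, decreases $E_\Omega^\CC$ at least by the sum of $\omega_0$ over the replaced entries.
\item[(ii)] The series $E_\Omega^\CC$ defines an $\ell^1$-Lipschitz function on $\{z\in[\gamma,\delta]^\Omega:z-\gamma\in\ell^1\}$. If $z$ and $z+v$ lie in this set, then
\[
\frac\mu2\|v\|_2^2\le E_\Omega^\CC(z+v)-E_\Omega^\CC(z)-\sum_s\partial_sE_\Omega^\CC(z)v_s\le\frac A2\|v\|_2^2 .
\]
\item[(iii)] For configurations supported in the respective sets,
\[
E_\Z^\CC(z)\ge\sum_s\omega(z_s)\ge0,\qquad
E_{[1,n]}^\CC(z)\ge\sum_s\omega(z_s)-2F(\delta-\gamma),\qquad
E_\N^\CC(z)\ge-\frac{F^2}{2\mu}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $z^t=\max\{z,t\}$ for $t\le\gamma$. If $z_s<t$, then a link of range $j$ through $s$ contributes $J'(z^t(I))$ or $J'(jt)$ to $\partial_sE_\Omega^\CC(z^t)$. Both are at most $\sup_{r\ge jt}J'(r)$, which is positive. Thus $\partial_sE_\Omega^\CC(z^t)\le g(t)$, and we integrate in $t$. When $z_s$ is lowered to $\delta$, all affected arguments of $J$ stay in $[\delta,\infty)$, where $J$ increases. The term $J(z_s)$ drops by $\omega_0(z_s)$.

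(ii) Lipschitz continuity follows from \eqref{summable}. The Taylor remainder of the link $\{s\}$ lies between $\frac a2v_s^2$ and $\frac A2v_s^2$. By [H2] and the Cauchy-Schwarz inequality, that of a link $I$ of range $j\ge2$ lies between $-\frac12j\kappa_j\sum_{s\in I}v_s^2$ and $0$, whether or not $I\in\CC$. Now sum over the links.

(iii) Since $J_{CB}'(\gamma)=0$, we have $\partial_sE_\Omega^\CC(\gamma)=-f_s$ for $s\in\Omega$, where
\[
f_s=\sum_{I\ni s,\ I\not\subset\Omega}J'(|I|\gamma)\ge0 .
\]
The norm $\|f\|_1$ is $0$ for $\Z$, at most $2F$ for $[1,n]$, and $F$ for $\N$. By (i) and (ii), $E_\Omega^\CC(z)\ge\sum_s\omega(z_s)-\sum_sf_s(\bar z_s-\gamma)$. This gives the first two bounds. Completing the square gives the third.
\end{proof}

Given $c_0\in(0,\gamma]$, let $J^*(r)=\sup_{t\ge r}(|J(t)|+|J'(t)|)$ and
\[
\tau_1(L)=\sum_{L<j\le K}jJ^*(c_0j),\qquad \tau_2(R)=\sum_{j=1}^KjJ^*(R+c_0(j-1)).
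\]
Both tend to zero at infinity by \eqref{summable}.

\begin{lemma}\label{lem:loc}
Let $z\ge c_0$ be a configuration and let $\CC$ be arbitrary.
\begin{itemize}
\item[(i)] The links of range greater than $L$ through a given bond contribute at most $2\tau_1(L)$ in absolute value to $E_\Omega^\CC(z)$. In particular, moving an end of $\Omega$ to infinity changes the energy by at most $2\tau_1(L)$ if this end has distance at least $L$ from the support of $z$.
\item[(ii)] If $z_s\ge R$, then $\sum_{I\ni s}\big(|J(z(I))|+|J'(z(I))|\big)\le\tau_2(R)$.
\item[(iii)] Suppose that $|z_s-\gamma|\le\eta$ for $h-L<s\le h+L$. Let the \emph{pieces} $z^-$ and $z^+$ equal $z$ for $s\le h$ and for $s>h$, respectively, and $\gamma$ elsewhere. Then, with $C$ depending only on $J$, $K$ and $c_0$,
\[
|E_\Omega^\CC(z)-E_\Omega^\CC(z^-)-E_\Omega^\CC(z^+)|\le C(\eta+\tau_1(L)).
\]
\end{itemize}
\end{lemma}

\begin{proof}
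Parts (i) and (ii) follow from the definitions. In (iii), only links $I\notin\CC$ that contain both $h$ and $h+1$ contribute. Those of range greater than $L$ are covered by (i). Each link of range $j\le L$ contributes at most $3j\eta\sup_{r\ge c_0j}|J'(r)|$, and we use \eqref{summable}.
\end{proof}

\subsection{The free surface}

We define the relaxation energy of a free surface and the fracture energy by
\[
B_0=\inf E_\N,\qquad \beta=\inf\{E_\Z(z):z_0=\infty\}=\beta_0+2B_0 .
\]
The last identity holds because the links through the bond $0$ contribute $\beta_0$, while every other link lies in one of two half-lines. For $K=2$, $\beta$ is the constant $B_{IJ}$ of \cite{SS}. Lemma~\ref{lem:stab} and $E_\N(\gamma)=0$ give
\begin{equation}\label{betabounds}
\beta\ge|J(\delta)|>0,\qquad \beta_0-F^2/\mu\le\beta\le\beta_0 .
\end{equation}
The essential part of the next lemma is the Harnack inequality \eqref{harnack}.

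\begin{lemma}\label{lem:layer}
There is a nonincreasing $z^*\in[\gamma,\delta]^\N$ with $z^*-\gamma\in\ell^1$, $E_\N(z^*)=B_0$ and $\partial_sE_\N(z^*)=0$ for all $s\in\N$. Its increments $d_s=z_s^*-z_{s+1}^*$ satisfy
\begin{equation}\label{harnack}
d_t\le\Lambda d_s\qquad\text{for all }t\ge s\ge1 .
\end{equation}
If $K=\infty$, then also $Ad_s\ge J'((s+1)\delta)>0$.
\end{lemma}

\begin{proof}
\textbf{Existence.} The nonincreasing $z\in[\gamma,\delta]^\N$ with $z-\gamma\in\ell^1$ form a complete space in the $\ell^1$-metric. For such $z$ let
\[
\pi_s(z)=\sum_{s\in I\subset\N,\ |I|\ge2}J'(z(I))\in[0,-J'(\gamma)].
\]
Define $\Phi(z)_s\in[\gamma,\delta]$ by $J'(\Phi(z)_s)=-\pi_s(z)$. Shifting a link to the right does not increase $z(I)$, and $J'$ is positive and decreasing on $[2\gamma,\infty)$. Hence $\pi_{s+1}\ge\pi_s$, and $\Phi(z)$ is nonincreasing. Moreover,
\[
\|\Phi(\gamma)-\gamma\|_1\le\frac Fa,\qquad \|\Phi(z)-\Phi(y)\|_1\le\frac1a\sum_{j=2}^Kj^2\kappa_j\,\|z-y\|_1 .
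\]
By [H3], $\Phi$ has a fixed point $z^*$, which is a critical point of $E_\N$. Lemma~\ref{lem:stab}(i),(ii) gives $E_\N(z^*)\le B_0$. Approximating $z^*$ in $\ell^1$ by configurations gives equality.

\textbf{Harnack inequality.} Subtracting the equations at $s$ and $s+1$, we find
\begin{equation}\label{balance}
J'(z_s^*)-J'(z_{s+1}^*)=\sum_{j=2}^KQ_{s,j},\qquad Q_{s,j}=\int_0^{\Delta_{s,j}}|J''(r_{s,j}+x)|\,dx .
\end{equation}
Here $r_{s,j}=z^*([s+1,s+j])\in[j\gamma,j\delta]$. For $j\le s$,
\[
\Delta_{s,j}=z^*([s-j+1,s])-r_{s,j}=\sum_l(j-|l-s|)_+d_l .
\]
For $j>s$ the link $[s-j+1,s]$ is absent, and $\Delta_{s,j}=\infty$. The left-hand side of \eqref{balance} lies between $ad_s$ and $Ad_s$. If $K=\infty$, the term $j=s+1$ gives the last assertion.

Fix $s$, let $\bar d=\sup_{t\ge s}d_t$, and let $t\ge s$. We claim that $\Delta_{t,j}\le\Delta_{s,j}+j^2\bar d$. This is trivial for $j>s$. For $j\le s$, the terms of $\Delta_{t,j}$ with $l<s$ are bounded by those of $\Delta_{s,j}$, and the remaining weights sum to at most $j^2$.

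Since $r_{s,j}\le r_{t,j}+j(\delta-\gamma)$, [H2] gives $|J''(r_{t,j}+x)|\le\rho|J''(r_{s,j}+x)|$ for $x\ge0$. Therefore $Q_{t,j}\le\rho Q_{s,j}+j^2\kappa_j\bar d$. Summing over $j$ yields
\[
ad_t\le\rho Ad_s+(a-\mu)\bar d .
\]
Taking the supremum over $t\ge s$, we obtain $\mu\bar d\le\rho Ad_s$.
\end{proof}

Next we quantify the effect of the Cauchy-Born rule. Let $w$ take values in $[\gamma,\delta]$, and let $I$ have range $j\ge2$. On $[j\gamma,j\delta]$ we have $\kappa_j/\rho\le-J''\le\kappa_j$. Taylor expansion at $w(I)$ therefore gives
\begin{equation}\label{gap}
\frac{\kappa_j}{2\rho}V_I(w)\le J(w(I))-\frac1j\sum_{s\in I}J(jw_s)\le\frac{\kappa_j}2V_I(w),
\end{equation}
where
\[
V_I(w)=\frac1j\sum_{s\in I}(jw_s-w(I))^2=\sum_{s,t\in I,\ s<t}(w_s-w_t)^2 .
\]
We call a configuration \emph{$m$-coarse} on an interval $U$ if $U$ can be partitioned into intervals of size at least $m$ on each of which the configuration is constant.

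\begin{proposition}\label{prop:interface}
Suppose that
\begin{equation}\label{M1}
\lfloor m/2\rfloor\,\mu\ge2(1+\Lambda)^2\nu_m .
\end{equation}
Let $\CC$ be the set of links in a finite interval $U\subset\N$. Then $E_\N^\CC(w)\ge B_0$ for every configuration $w$ supported in $\N$ that is $m$-coarse on $U$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:stab}(i) we may replace $w$ by $\bar w$, which is again $m$-coarse. Let $v=w-z^*$. Lemma~\ref{lem:stab}(ii) gives
\begin{equation}\label{galerkin}
E_\N(w)\ge B_0+\frac\mu2\|v\|_2^2 .
\end{equation}
Call $i$ a node if the bonds $i,i+1\in U$ lie in different intervals of the partition, and let $W=\sum_{\text{nodes}}(w_i-w_{i+1})^2$. If $s,s+r\in U$, then $w_s-w_{s+r}$ is a sum of at most $\lceil r/m\rceil$ jumps. Each jump occurs for at most $r$ values of $s$. Furthermore, $s$ and $s+r$ share $(j-r)_+$ links of range $j$. Hence \eqref{gap} implies
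\begin{equation}\label{crime}
E_\N(w)-E_\N^\CC(w)\le\tfrac12\nu_mW .
\end{equation}

It remains to bound $W$ by $\|v\|_2^2$. Let $h=\lfloor m/2\rfloor\ge1$, let $i$ be a node, and let $i-h<s\le i$. Then $w_{s-h}=w_s=w_i$ and $w_{s+h}=w_{i+1}$. By \eqref{harnack},
\[
0\le z_s^*-z_{s+h}^*\le\Lambda(z_{s-h}^*-z_s^*)=\Lambda(v_s-v_{s-h}).
\]
Thus $|w_i-w_{i+1}|\le\Lambda|v_{s-h}|+(1+\Lambda)|v_s|+|v_{s+h}|$, and
\[
(w_i-w_{i+1})^2\le2(1+\Lambda)\big(\Lambda v_{s-h}^2+(1+\Lambda)v_s^2+v_{s+h}^2\big).
\]
We sum over $i$ and $s$. All intervals have size at least $2h$. So a bond among the last $h$ of its interval can occur only as $s$, and any other bond occurs at most once as $s-h$ and at most once as $s+h$. It follows that $hW\le2(1+\Lambda)^2\|v\|_2^2$. Together with \eqref{M1}--\eqref{crime}, this proves the claim.
\end{proof}

The conclusion fails for elements that are short compared with $\xi$. We say that $J$ \emph{decays exponentially} if $J(r)=O(\exp(-cr))$ as $r\to\infty$ for some $c>0$.

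\begin{proposition}\label{prop:fine}
Let $K=\infty$, suppose that $J$ does not decay exponentially, and let $M\in\N$ satisfy $33\Lambda^{3/2}M<\xi\le\infty$. Let $\N$ be partitioned into intervals $T$ of size at most $M$. Then there are $k\in\N$ and a configuration $w$, supported in $\N$, with values in $[\gamma,\delta]$ and constant on each $k+T$, such that $E_\N^\CC(w)<B_0$. Here $\CC$ is the set of links in $(k,\infty)$.
\end{proposition}

\begin{proof}
We have $\sum_{2\le j<8M}j^4\kappa_j\le64M^2A$ and $33^2>1024+64$. So there is $L$ with
\begin{equation}\label{chooseL}
\sum_{j=8M}^Lj^4\kappa_j>1024\Lambda^3AM^2 .
\end{equation}
Let $D_k=\sum_{s>k}d_s^2>0$. There is $k$ with $D_{k+L}\ge D_k/2$. Otherwise $d$ would decay exponentially, and by Lemma~\ref{lem:layer} so would $J'$ and $J$.

Let $w=z^*$ on $[1,k]$ and $w=z^*_{k+\min T}$ on $k+T$. Then $w-z^*\in\ell^1$ and $\|w-z^*\|_2^2\le M^2D_k$. By Lemma~\ref{lem:stab}(ii),
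\[
E_\N(w)\le B_0+\tfrac12AM^2D_k .
\]
Let $I\in\CC$ have range $j\ge8M$. It contains at least $j^2/8$ pairs $s<t$ with $t-s\ge j/4$. For these pairs, \eqref{harnack} gives
\[
w_s-w_t\ge z_s^*-z_{t-M}^*\ge\frac{j}{8\Lambda}\,d_{\max I}.
\]
Hence $V_I(w)\ge j^4d_{\max I}^2/(512\Lambda^2)$. As $I$ varies, $\max I$ runs through $[k+j,\infty)$. From \eqref{gap}, $\rho\le\Lambda$ and \eqref{chooseL} we obtain
\[
E_\N(w)-E_\N^\CC(w)\ge\frac{D_{k+L}}{1024\Lambda^3}\sum_{j=8M}^Lj^4\kappa_j>\tfrac12AM^2D_k .
\]
Thus $E_\N^\CC(w)<B_0$. By $\ell^1$-continuity this persists if we set $w=\gamma$ on all sufficiently distant intervals $k+T$.
\end{proof}

\subsection{The energy of a crack}

Besides \eqref{M1} we need the condition
\begin{equation}\label{M2}
me_0\ge\beta .
\end{equation}

\begin{proposition}\label{prop:crack}
Let $z\ge c_0$ be a configuration, and let $R\ge\delta$ satisfy $2\tau_2(R)\le e_0$.
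\begin{itemize}
\item[(i)] If $\max z\ge R$, then $E_\Z(z)\ge\beta-\tau_2(R)$.
\item[(ii)] If $z\ge R$ on a set $T$, then $E_\Z^\CC(z)\ge|T|(e_0-2\tau_2(R))$ for every $\CC$.
\item[(iii)] Assume \eqref{M1} and \eqref{M2}. Let $\CC$ be the set of links in a finite interval $U$ on which $z$ is $m$-coarse. If $\max z\ge R$, then $E_\Z^\CC(z)\ge\beta-2m\tau_2(R)$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Replace the largest entry by $\infty$ and use Lemma~\ref{lem:loc}(ii).

(ii) By Lemma~\ref{lem:stab}(i) we may assume $z\ge\gamma$. Let $\CC'$ consist of $\CC$ and all links that meet $T$. For $I\in\CC'$ with $|I|\ge2$ we have $\phi_I^{\CC'}(z)\le0$, because $2\gamma>\delta$. Lemma~\ref{lem:loc}(ii) thus gives $E_\Z^\CC(z)\ge E_\Z^{\CC'}(z)-|T|\tau_2(R)$. In $E_\Z^{\CC'}$ the bonds of $T$ decouple. If $z'$ equals $\gamma$ on $T$ and $z$ elsewhere, then
\[
E_\Z^{\CC'}(z)=E_\Z^{\CC'}(z')+\sum_{s\in T}\big(J_{CB}(z_s)+e_0\big)\ge|T|(e_0-\tau_2(R))
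\]
by Lemma~\ref{lem:stab}(iii).

(iii) Let $z_i\ge R$. If $i\in U$, apply (ii) and \eqref{M2}. Otherwise no link through $i$ belongs to $\CC$, and these links contribute at least $\beta_0-\tau_2(R)$. The other links lie in the two half-lines on either side of $i$, one of which contains $U$. Each half-line contributes at least $B_0$, by the definition of $B_0$ or by Proposition~\ref{prop:interface}.
\end{proof}

\section{First Order $\Gamma$-Limit}

We study the functionals
\[
H_{1,n}^\ell=\frac{H_n^\ell-J_{CB}(\gamma)}{\lambda_n},\qquad
\hat H_{1,n}^\ell=\frac{\hat H_n^\ell-J_{CB}(\gamma)}{\lambda_n}.
\]
Extend the strains of an admissible deformation by $\gamma$. Counting links shows that the two functionals equal
\begin{equation}\label{rewrite}
E_{[1,n]}^\CC(z)-\sum_{j=1}^K\min\{j-1,n\}J(j\gamma)=E_{[1,n]}^\CC(z)+\beta_0-e_0+o(1),
\end{equation}
with $\CC=\emptyset$ and $\CC=\CC_n$, respectively.

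As in \cite{SSZ,SS}, $SBV_c^\ell(0,1)$ is the set of $u\in SBV(0,1)$ with $u'=\gamma$ a.e.\ and finitely many jumps, all of them positive. The jump set $S_u\subset[0,1]$ is formed with the convention $u(0-)=0$, $u(1+)=\ell$. It is nonempty since $\ell>\gamma$.

\begin{proposition}\label{prop:compact}
Let $\ell>\gamma$ and $C_0\in\R$. There are $c_0\in(0,\gamma]$ and numbers $N(\eps)$, independent of $n$ and of the mesh, such that $H_{1,n}^\ell(u)\le C_0$ or $\hat H_{1,n}^\ell(u)\le C_0$ implies
\begin{equation}\label{apriori}
\min z\ge c_0,\qquad\#\{s:|z_s-\gamma|>\eps\}\le N(\eps)\quad(\eps>0),\qquad\max z\ge c_0n .
\end{equation}
Every sequence of such deformations has a subsequence that converges in $L^1(0,1)$ to some $u\in SBV_c^\ell(0,1)$. Along it, for each $x\in S_u$ there are bonds $s_n(x)$ with $\lambda_ns_n(x)\to x$ whose strains tend to infinity.
\end{proposition}

\begin{proof}
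We have $\omega(0+)=\infty$ and $\inf_{|t-\gamma|>\eps}\omega(t)>0$. So the first two bounds follow from Lemma~\ref{lem:stab}(iii). The third follows from $n\ell\le n(\gamma+\eps)+N(\eps)\max z$ with $\eps=(\ell-\gamma)/2$.

At most $N(\delta-\gamma)$ bonds have $z_s>\delta$. Along a subsequence their number is constant, and their positions $\lambda_ns$ and openings $\lambda_nz_s$ converge. Off these bonds the derivative is bounded and tends to $\gamma$ in measure, hence in $L^1$. This gives the remaining claims.
\end{proof}

For $\theta\in(0,\infty)^P$ consider the configurations supported in $\N$ with $z_s=\theta_s$ for $1\le s\le P$. Let $B(\theta)$ be the infimum of $E_\N$ over those with no infinite entry. Let $B_J(\theta)$ be the infimum over those with exactly one infinite entry. Then
\begin{equation}\label{BBJ}
B(\theta)+|J(\delta)|\le B_J(\theta)\le B(\theta)+\beta .
\end{equation}
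The first inequality follows from Lemma~\ref{lem:stab}(i). For the second, place an almost optimal configuration for $\beta$ far to the right of one for $B(\theta)$, and apply Lemma~\ref{lem:loc}. By Lemma~\ref{lem:stab}(i), the former can be chosen with only one infinite entry.

For $x\in(0,1)$ let $b_n(x,\eps)$ be the least size of an element $T\in\T_n$ such that $\lambda_nT$ meets $(x-\eps,x+\eps)$. In this section only, we assume that $\lambda_nk_n^1\to0$, that $\lambda_nk_n^2\to1$, and that the local mesh size
\[
b(x):=\lim_{\eps\to0}\liminf_{n\to\infty}b_n(x,\eps)=\lim_{\eps\to0}\limsup_{n\to\infty}b_n(x,\eps)\in\N\cup\{\infty\}
\]
exists for every $x\in(0,1)$.

\begin{theorem}\label{th:gamma}
Let $\ell>\gamma$ and $m_n\ge m$, where $m$ satisfies \eqref{M1} and \eqref{M2}. Then $H_{1,n}^\ell$ and $\hat H_{1,n}^\ell$ $\Gamma$-converge in $L^1(0,1)$ to the functionals given on $SBV_c^\ell(0,1)$ by
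\begin{align*}
H_1^\ell(u)&=\beta_0-e_0+\sum_{i\in\{0,1\}\setminus S_u}B(\theta^i)+\sum_{i\in\{0,1\}\cap S_u}B_J(\theta^i)+\beta\,\#(S_u\cap(0,1)),\\
\hat H_1^\ell(u)&=H_1^\ell(u)+\sum_{x\in S_u\cap(0,1)}\big(b(x)e_0-\beta\big),
\end{align*}
and by $+\infty$ elsewhere. Moreover, $\min\hat H_1^\ell=\min H_1^\ell$. Every minimizer of $\hat H_1^\ell$ has exactly one jump, which lies in $\{0,1\}$ if $me_0>\beta$.
\end{theorem}

\begin{proof}
\textbf{Liminf inequality.} Let $u_n\to u$ have bounded QNL energy. Pass to a subsequence that realizes the lower limit and is as in Proposition~\ref{prop:compact}. Fix $L\in\N$ and $\eta>0$.

By \eqref{apriori}, any interval whose length tends to infinity contains arbitrarily long runs of bonds with $|z_s-\gamma|\le\eta$. For large $n$ we can therefore choose points $h$ as in Lemma~\ref{lem:loc}(iii). We take one in $[P+L,k_n^1-L]$ and one in $[k_n^2+L,n-P-L]$. For each component of $(0,1)\setminus S_u$ we take one more, with $\lambda_nh$ in a fixed compact subinterval of that component. After moving each of the latter by at most $m$, it is either a representative atom or at distance at least $m$ from all of them.

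Cut $z$ at all these points. The resulting pieces are $m$-coarse on $U_n$. By Lemma~\ref{lem:loc}, the energy of $z$ is the sum of their energies up to $O(\eta+\tau_1(L))$. Here the two outer pieces are evaluated with $E_\N$, after a reflection at the right end, and the others with $E_\Z^{\CC_n}$.

The outer pieces contribute at least $B(\theta^0)$ and $B(\theta^1)$, and the others at least $0$. If $x\in S_u\cap(0,1)$, the piece containing $s_n(x)$ contributes at least $b(x)e_0$ in the limit, by Proposition~\ref{prop:crack}(ii).

If $0\in S_u$, then $s_n(0)$ lies in the first or the second piece. In the first case, that piece contributes at least $B_J(\theta^0)-o(1)$ by Lemma~\ref{lem:loc}(ii). In the second case, the two pieces together contribute at least $B(\theta^0)+\beta-o(1)\ge B_J(\theta^0)-o(1)$, by Proposition~\ref{prop:crack}(iii) and \eqref{BBJ}. The point $1$ is treated in the same way. We use \eqref{rewrite} and let $n\to\infty$, then $\eta\to0$ and $L\to\infty$. For the atomistic energy, the same argument applies with Proposition~\ref{prop:crack}(i).

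\textbf{Limsup inequality.} Let the limit functional be finite at $u$. At each end $i\in\{0,1\}$ place an almost optimal configuration for $B_J(\theta^i)$ or $B(\theta^i)$, according to whether or not $i\in S_u$. For large $n$ these lie outside $U_n$.

Let $x\in S_u\cap(0,1)$. In the atomistic model, place an almost optimal configuration for $\beta$ at $\lfloor nx\rfloor$. In the QNL model, a diagonal argument gives elements $T_n$ of size $b(x)$ with $\lambda_nT_n\to x$, and we set $z=\infty$ on $T_n$. The links that meet $T_n$ and do not belong to $\CC_n$ have ranges tending to infinity. By Lemma~\ref{lem:loc}(i), this piece has the energy $b(x)e_0+o(1)$.

Set $z=\gamma$ elsewhere. For each $x\in S_u$, replace the corresponding infinite entries by equal values with sum $n(u(x+)-u(x-))+O(1)$, in such a way that $\sum_{s=1}^nz_s=n\ell$. The resulting deformations are admissible and converge to $u$. By Lemma~\ref{lem:loc}, the energies of the pieces add up in the limit. A diagonal argument completes the construction.

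\textbf{Minimizers.} By \eqref{betabounds} and \eqref{BBJ}, every jump has a positive cost. A jump at $i\in\{0,1\}$ costs $B_J(\theta^i)-B(\theta^i)\le\beta$ in both models. An interior jump costs $\beta$ in one model and $b(x)e_0\ge me_0\ge\beta$ in the other. The last assertions follow.
\end{proof}

\section{Minimum Problems}

We now compare the discrete minima directly. The following lemma provides places where a minimizer can be cut with a small error.

\begin{lemma}\label{lem:decay}
There are $\eps_0>0$, $\vartheta\in(0,1)$ and $C>0$ with the following property. Let $z\ge c_0$ be a configuration or $z=z^*$. Let $V\subset\Omega$ be an interval that meets no link of $\CC$, and suppose that $|z_s-\gamma|\le\eps_0$ and $|\partial_sE_\Omega^\CC(z)|\le\sigma$ on $V$. Then for $i,L\in\N$ and $[s-iL,s+iL]\subset V$,
\[
|z_s-\gamma|\le\eps_0\vartheta^i+C(\sigma+\tau_1(L)).
\]
\end{lemma}

\begin{proof}
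Let $a'=\min J''(t)$ and $\kappa_j'=\max|J''(jt)|$, both taken over $|t-\gamma|\le\eps_0$. By [H3] and \eqref{summable}, for small $\eps_0$ we have $\sum_{j=2}^Kj^2\kappa_j'\le\vartheta a'$ with some $\vartheta<1$. Suppose that $|z_t-\gamma|\le\eta\le\eps_0$ on $[s-L,s+L]\subset V$. Subtracting $\sum_jjJ'(j\gamma)=0$ from $\partial_sE_\Omega^\CC(z)$ gives
\[
a'|z_s-\gamma|\le\sigma+\vartheta a'\eta+2\tau_1(L).
\]
The claim follows by iteration.
\end{proof}

\begin{theorem}\label{th:rate}
Let $\ell>\gamma$, and let $m$ satisfy \eqref{M1} and \eqref{M2}. There are $c_0,c,C>0$, depending only on $J,K,m$ and the boundary data, such that
\begin{equation}\label{rate}
|\min\hat H_n^\ell-\min H_n^\ell|\le C\lambda_n\big(\exp(-ck_n/L)+\tau_1(L)+\tau_2(cn)\big)
\end{equation}
for all meshes with $m_n\ge m$ and all integers $1\le L\le ck_n$. In particular, $m_*\le m$.

If $me_0>\beta$ and $k_n$ is large, then every minimizer of $\hat H_n^\ell$ has exactly one bond $s\in(P,n-P]$ with $z_s>2\delta$, and this bond lies in the atomistic region.
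\end{theorem}

\begin{proof}
Write $k=k_n$, and let $\eps$ be the bracket in \eqref{rate}. By decreasing $c$ we may assume that $k/L$ and $n\ge2k$ are large. Test both models with $z=\gamma$ on $(P+1,n-P]$ and a long bond $P+1$. This bounds the infima of $H_{1,n}^\ell$ and $\hat H_{1,n}^\ell$ from above, uniformly in $n$ and in the mesh. By Proposition~\ref{prop:compact}, minimizers exist and satisfy \eqref{apriori}.

Let $z$ be a minimizer of either model, with $\CC=\emptyset$ or $\CC=\CC_n$. We construct a configuration $w$ that satisfies \eqref{bc}, equals $\gamma$ on $U_n$, and has
\begin{equation}\label{competitor}
E_{[1,n]}(w)\le E_{[1,n]}^\CC(z)+C\eps .
\end{equation}
Such a $w$ is admissible in both models and has the same energy in both, so \eqref{rate} follows.

\textbf{Cutting.} Let $z_i=\max z=:R\ge c_0n$. Let $\sigma$ be the Lagrange multiplier of the length constraint. Then $\partial_sE_{[1,n]}^\CC(z)=\sigma$ for $s\in(P,n-P]\setminus U_n$. On $U_n$ the same holds in the atomistic model, and it holds in the mean over each element in the QNL model. Evaluating this at $i$, or on its element, gives $|\sigma|\le\tau_2(R)$.

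By \eqref{apriori}, the interval $(P,k/2]$ contains a run of bonds with $|z_s-\gamma|\le\eps_0$ whose length is at least a fixed multiple of $k$. Lemma~\ref{lem:decay} gives an interval $(h-L,h+L]\subset(P,k/2]$ on which $|z_s-\gamma|\le C\eps$. In the same way we find $(h'-L,h'+L]\subset(n-k/2,n-P]$. Let $z'$ be the piece of $z$ on $(h,h']$.

\textbf{Replacing the middle piece.} If $i\notin(h,h']$, put $y\equiv\gamma$ and $i'=i$. Then $E_\Z(y)=0\le E_\Z^\CC(z')$.

If $i\in(h,h']$, then $E_\Z^\CC(z')\ge\beta-C\eps$ by Proposition~\ref{prop:crack}. Put $i'=\lceil3k/4\rceil$ and $y_{i'}=\infty$. Let $y_{i'\pm s}=z_s^*$ for $1\le s\le k/8$, and $y=\gamma$ elsewhere. Lemma~\ref{lem:decay}, applied to $z^*$ with $\sigma=0$, gives $z_s^*-\gamma\le C\eps$ for $s>k/8$. Since $z^*-\gamma\in\ell^1$, Lemma~\ref{lem:stab}(ii) yields
\[
E_\Z(y)\le\beta+A\sum_{s>k/8}(z_s^*-\gamma)^2\le\beta+C\eps .
\]

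In both cases let $w=y$ on $(h,h']$ and $w=z$ elsewhere. Then $w=\gamma$ on $U_n$. Cutting $w$ and $z$ at $h$ and $h'$, we get from Lemma~\ref{lem:loc}
\begin{equation}\label{exchange}
E_{[1,n]}(w)-E_{[1,n]}^\CC(z)\le E_\Z(y)-E_\Z^\CC(z')+C\eps\le C\eps .
\end{equation}
Finally, redefine $w_{i'}$ so that $\sum_{s=1}^nw_s=n\ell$. We have $\sum_s(\gamma-z_s)_+\le c_0n/4+\gamma N(c_0/4)$. So the new value is at least
\[
R-\sum_s(\gamma-z_s)_+-2\|z^*-\gamma\|_1\ge R/2 .
\]
The energy changes by at most $2\tau_2(R/2)$, which proves \eqref{competitor}. For $L=\lfloor\sqrt{k_n}\rfloor$ we have $\eps\to0$, and hence $m_*\le m$.

\textbf{Location of the crack.} Let $me_0>\beta$, let $z$ be a QNL minimizer, and keep this choice of $L$. If $i\in U_n$, Proposition~\ref{prop:crack}(ii) improves the bound in \eqref{exchange} to $\beta-me_0+C\eps$. For large $k$ this contradicts minimality. Now suppose that another unconstrained bond or element has strain greater than $2\delta$. Lower it to $\delta$ and add the released length to $z_i$. The first step gains at least $J(2\delta)-J(\delta)$ and the second costs at most $2\tau_2(R)$, which is again a contradiction.
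\end{proof}

We turn to necessary conditions.

\begin{proposition}\label{prop:fail}
A sequence of meshes is not exact if one of the following holds along a subsequence.
\begin{itemize}
\item[(a)] There are elements of a fixed size $m<\beta/e_0$ whose distance from $\Z\setminus U_n$ tends to infinity.
\item[(b)] $m_n=1$, and $F^2/\mu<\frac12|J(2\gamma)|$.
\item[(c)] $|U_n|\to\infty$, and all elements have size at most $M$, where $J$, $K$ and $M$ are as in Proposition~\ref{prop:fine}.
\end{itemize}
The failure occurs for every $\ell>\gamma$ with $\theta^0=\theta^1=(\gamma,\dots,\gamma)$ and $P$ large. If $K<\infty$, one can take $P=K-1$.
\end{proposition}

\begin{proof}
Let $z$ be an atomistic minimizer for these boundary data. A link $I\not\subset[1,n]$ contributes to $E_\Z(z)$ only if it contains $[0,P+1]$ or $[n-P,n+1]$. In that case $z(I)>2\gamma$, so $J(z(I))<0$. By Proposition~\ref{prop:crack}(i),
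\[
E_{[1,n]}(z)\ge\beta-2\sum_{P+2\le j\le K}j|J(j\gamma)|-o(1).
\]
The sum tends to zero as $P\to\infty$ and is empty for $P\ge K-1$.

It therefore suffices to find configurations $y_n$, constant on the elements, with
\[
\limsup_{n\to\infty}E_\Z^{\CC_n}(y_n)<\beta .
\]
Those below are infinite on one bond or element and take values in $[\gamma,\delta]$ elsewhere. Their supports have bounded diameter, and the distance of the supports from both ends of the chain tends to infinity. By Lemma~\ref{lem:loc}, passing to $[1,n]$ and replacing $\infty$ by the value required by \eqref{bc} then changes the energy by $o(1)$.

(a) Let $y_n=\infty$ on the given element and $y_n=\gamma$ elsewhere. By Lemma~\ref{lem:loc}(i), the energy tends to $me_0<\beta$.

(b) Do the same on an element of size one. A link of range $j$ through it contributes $-J(j\gamma)/j$ if it belongs to $\CC_n$, and $-J(j\gamma)$ otherwise. At least one such link of range two belongs to $\CC_n$. So the energy is at most $\beta_0-\frac12|J(2\gamma)|$, which is less than $\beta$ by \eqref{betabounds}.

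(c) Shift the meshes by $-k_n^1$. Along a further subsequence they eventually agree, on each bounded set, with a fixed partition of $\N$. Take $k$, $w$ and $\CC$ from Proposition~\ref{prop:fine} for this partition. Let $y_n=\infty$ on the bond $k_n^1-k$. Place $w$ to its right, and place the reflection of an almost optimal configuration $w'$ for $B_0$ to its left. By Lemma~\ref{lem:loc}(i), links that reach beyond $k_n^2$ contribute $o(1)$. The energy thus tends to $\beta_0+E_\N(w')+E_\N^\CC(w)$. This is less than $\beta$ for a suitable $w'$.
\end{proof}

\begin{theorem}\label{th:critical}
Under {\rm[H1]--[H4]},
\[
\lceil\beta/e_0\rceil\le m_*\le\max\big\{\lceil\beta/e_0\rceil,\ 2\lceil2\Lambda^3\xi\rceil\big\}.
\]
If $K=\infty$ and $J$ does not decay exponentially, then also $m_*\ge\xi/(33\Lambda^{3/2})$. In all cases,
\[
m_*<\infty\quad\Longleftrightarrow\quad\sum_{j=2}^Kj^4|J''(j\gamma)|<\infty .
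\]
\end{theorem}

\begin{proof}
The lower bounds follow from Proposition~\ref{prop:fail}(a),(c), applied to uniform meshes. For the upper bound let $\xi<\infty$ and $m\ge2\lceil2\Lambda^3\xi\rceil$, so that $m\ge\xi$. The Cauchy-Schwarz inequality and [H3] give $\sum_{j\ge2}j^3\kappa_j\le A\xi$. Using $\lceil r/m\rceil\le1+r/m$, we obtain
\[
\nu_m\le\sum_{j=2}^K\kappa_j\Big(\frac{j^3}6+\frac{j^4}{12m}\Big)\le\frac{A\xi}4 .
\]
Since $A\le\Lambda\mu$, it follows that $2(1+\Lambda)^2\nu_m\le2\Lambda^3\xi\mu\le\lfloor m/2\rfloor\mu$. Thus \eqref{M1} holds, and Theorem~\ref{th:rate} applies if also $m\ge\beta/e_0$. Finally, if $\xi=\infty$, then $K=\infty$, and $J$ cannot decay exponentially in view of the inequalities preceding \eqref{summable}. Hence $m_*=\infty$.
\end{proof}

It remains to treat the potentials $k_1r^{-p}-k_2r^{-q}$ with $k_1,k_2>0$ and $p>q$. After rescaling length and energy they take the form
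\begin{equation}\label{lj}
J(r)=\frac{r^{-p}}p-\frac{r^{-q}}q .
\end{equation}

\begin{proposition}\label{prop:lj}
Let $J$ be given by \eqref{lj}, and let $2\le K\le\infty$. If $q\ge4$, or if $q>2$ and $p\ge12$, then {\rm[H1]--[H4]} hold. If $q\ge6$, then \eqref{M1} holds for $m=2$, and
\begin{equation}\label{ljclaims}
\beta<2e_0,\qquad F^2/\mu<(1-1/j)|J(j\gamma)|\quad\text{for }j=2,3 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\alpha=p-q$, $\zeta_K(x)=\sum_{j=1}^Kj^{-x}$, $\zeta=\zeta_\infty$ and $l(x)=\sum_{j\ge2}j^{-x}\ln j$. We use the bounds
\begin{gather*}
l(4)<0.069,\qquad l(5)<0.0286,\qquad 0.0128<l(6)<0.01286,\\
\zeta(2)<1.645,\qquad\zeta(5)<1.04,\qquad\zeta(6)<1.018 .
\end{gather*}
We also use that $(x+1)j^{-x}$ and $(x+2)j^{-x}$ decrease in $x\ge2$ for every $j\ge2$.

\textbf{The assumptions.} We have $J'(r)=r^{-q-1}(1-r^{-\alpha})$, so [H1] holds with $\delta=1$. The zero of $J_{CB}'$ is given by $\gamma^\alpha=\zeta_K(p)/\zeta_K(q)$. Therefore
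\[
0<-\ln\gamma\le\min\{l(q),\ \alpha^{-1}\ln\zeta(q)\}.
\]
Either $q\ge4$, or $2<q<4$ and $\alpha>8$. In both cases $-\ln\gamma<0.069$ and $X:=\gamma^{-q-2}<1.52$.

The function $J''$ decreases up to the point $r_0>1$ with $r_0^\alpha=\frac{(p+1)(p+2)}{(q+1)(q+2)}$, and then increases to zero. We have
\[
\ln r_0\le\frac1{q+1}+\frac1{q+2}<\frac7{12}<\ln(2\gamma).
\]
Moreover, $r^{q+2}|J''(r)|$ increases on $[2\gamma,\infty)$, and $r+j(1-\gamma)\le r/\gamma$ for $r\ge j\gamma$. Thus [H2] holds with $\rho\le X$.

Next, $a=J''(1)=\alpha$, and
\begin{equation}\label{kappa}
\kappa_j\le(q+1)Xj^{-q-2}\min\{1,\alpha\ln j\},\qquad
A=J''(\gamma)=\alpha X\zeta_K(q)+\sum_{j=2}^Kj^2\kappa_j .
\end{equation}
If $q\ge4$, then $\sum j^2\kappa_j\le5Xl(4)\alpha<0.53\alpha$. If $2<q<4$, then $\sum j^2\kappa_j\le3X(\zeta(2)-1)<3<\alpha$. This proves [H3].

For $t<\gamma$ and $j\ge2$, the supremum of $J'$ over $[jt,\infty)$ is attained in $[jt,j\gamma]$. It is therefore at most $(\gamma/t)^{q+1}J'(j\gamma)$. Using $J_{CB}'(\gamma)=0$, we get $g(t)\le t^{-q-1}(\gamma^{-\alpha}-t^{-\alpha})$, which gives [H4].

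\textbf{Condition \eqref{M1}.} From now on $q\ge6$. Then $X\le\exp(8l(6))<1.11$. From \eqref{kappa} we get $\sum j^2\kappa_j<0.1\alpha$, and so $\mu>0.9\alpha$, $A<1.23\alpha$ and $\Lambda<1.52$. Furthermore,
\[
\nu_2\le\sum_{j=2}^K\frac{j^2(j^2-1)}{12}\kappa_j\le\frac7{12}X\big(l(4)-l(6)\big)\alpha<0.037\alpha .
\]
Hence $2(1+\Lambda)^2\nu_2<0.5\alpha<\mu$.

\textbf{The fracture energy.} Let $Y(x)=\zeta_K(x-1)/\zeta_K(x)$ and $Z=\gamma^{-q}\zeta_K(q)=\gamma^{-p}\zeta_K(p)$. Then
\begin{equation}\label{e0beta0}
e_0=Z\Big(\frac1q-\frac1p\Big),\qquad\beta_0=Z\Big(\frac{Y(q)}q-\frac{Y(p)}p\Big).
\end{equation}
For $x\ge6$ we have $Y(x)<1.04$ and $xY'(x)\ge-xl(x-1)>-0.18$. So $2-Y+xY'>0$, which means that $(2-Y(x))/x$ is strictly decreasing. Therefore $2e_0>\beta_0\ge\beta$.

\textbf{The bound on $F$.} Let $\chi=1-2^{-\alpha}\le\alpha\ln2$. Bernoulli's inequality gives $1-j^{-\alpha}\le\chi\log_2j$ for $j\ge2$. Hence
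\[
F\le\frac{X\chi}{2\ln2}\,2^{6-q}\big(l(5)-l(6)\big)<0.0127\cdot2^{6-q}\chi,
\qquad\frac{F^2}\mu<1.3\cdot10^{-4}\cdot4^{6-q}\chi .
\]
On the other hand, $|J(j\gamma)|\ge|J(j)|\ge j^{-q}\chi/q$. For $j=2,3$ the function $(4/j)^q/q$ increases in $q\ge6$. Evaluating at $q=6$ gives $(1-1/j)|J(j\gamma)|>1.5\cdot10^{-4}\cdot4^{6-q}\chi$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{th:main}
Let $J(r)=k_1r^{-p}-k_2r^{-q}$ with $k_1,k_2>0$.
\begin{itemize}
\item[(a)] Let $p>q\ge6$ and $2\le K\le\infty$. A sequence of meshes is exact if and only if $m_n\ge2$ for all large $n$. In this case, for every $\ell>\gamma$, all boundary data and large $n$, every minimizer of $\hat H_n^\ell$ has a single crack in the sense of Theorem~\ref{th:rate}, and it lies in the atomistic region. Moreover, with $c,C>0$ independent of $n$,
\[
|\min\hat H_n^\ell-\min H_n^\ell|\le C\lambda_n
\begin{cases}
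\exp(-ck_n)+n^{-q}&\text{if }K<\infty,\\
(k_n^{-1}\ln k_n)^{q-2}&\text{if }K=\infty.
\end{cases}
\]
\item[(b)] Let $K=\infty$, $p\ge12$ and $2<q<p$. Then $m_*<\infty$ if and only if $q>3$. If $q\le3$, no sequence of meshes with $|U_n|\to\infty$ and bounded element sizes is exact. For $p=12$ and $3<q<4$, the product $m_*\sqrt{q-3}$ lies between two positive absolute constants.
\end{itemize}
\end{theorem}

\begin{proof}
(a) By Proposition~\ref{prop:lj}, Theorem~\ref{th:rate} applies with $m=2$ and $2e_0>\beta$. Necessity follows from Proposition~\ref{prop:fail}(b) and \eqref{ljclaims}. If $K<\infty$, take $L=K$ in \eqref{rate}, so that $\tau_1(L)=0$ and $\tau_2(cn)=O(n^{-q})$. If $K=\infty$, then $\tau_1(L)=O(L^{2-q})$ and $\tau_2(cn)=O(n^{2-q})$, and we take $L=\lfloor ck_n/(q\ln k_n)\rfloor$.

(b) For large $j$, $\kappa_j$ is comparable to $j^{-q-2}$. The first two claims thus follow from Theorem~\ref{th:critical} and Proposition~\ref{prop:fail}(c). Let $p=12$ and $3<q<4$, and use the normalization \eqref{lj}. Then the comparison is uniform in $q$, and $\mu>5$. By \eqref{kappa} and \eqref{e0beta0}, the quantities $A$, $\Lambda$ and $\beta/e_0$ are uniformly bounded. So $\xi^2$ is comparable to $\sum_jj^{2-q}$, and hence to $1/(q-3)$. The last claim follows from Theorem~\ref{th:critical}.
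\end{proof}

\begin{remark}
(a) For $K\ge3$ it matters that the links crossing the interface are treated atomistically. Suppose that, in the setting of Theorem~\ref{th:main}(a), $\CC_n$ also contained the link $[k_n^1,k_n^1+2]$. Breaking the bond $k_n^1$ would then cost at most $\beta_0-\frac23|J(3\gamma)|$. This is less than $\beta$ by \eqref{betabounds} and \eqref{ljclaims}. The proof of Proposition~\ref{prop:fail} shows that no sequence of meshes of $U_n$ would be exact.

(b) For $(p,q)=(12,3)$ and $K=\infty$, formula \eqref{e0beta0} gives $\beta<2e_0$. Elements of size two thus already make cracks in the continuum region too expensive. Nevertheless $m_*=\infty$, because of cracks on the atomistic side of the interface.

(c) We do not claim that the rates in Theorem~\ref{th:main}(a) are optimal.
\end{remark}

\end{document}
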